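\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Foliations with Zariski dense leaves]{The characteristic variety of a foliation with Zariski dense leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37F75, 16S32; Secondary: 32S65, 32C38.}
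\keywords{characteristic variety, invariant variety, Galois groupoid, $\mathcal D$-modules.}

\begin{abstract}
We determine the homogeneous invariant subvarieties of the characteristic variety of every singular foliation by curves with isolated singularities and Zariski dense leaves. In odd dimension, on projective spaces, and in large degree on any projective manifold, only the obvious ones exist. In even dimension there can be exactly one more. This replaces the genericity hypothesis in a theorem of Pereira by a necessary and sufficient condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Foliations}
Let $X$ be a smooth connected complex quasi-projective variety of dimension $n\ge2$. A foliation by curves $\F$ on $X$ is given by an algebraic section $\xi$ of $TX\otimes K_\F$, where $K_\F$ is a line bundle. We always assume that the zero set $\sing(\F)$ of $\xi$ is finite, and we write $X_0$ for its complement. The {\bf characteristic variety} $\ch(\F)\subset T^*X$ is the hypersurface of covectors which annihilate $\xi$. Over $X_0$ it is the total space of the conormal bundle $N^*\F$. The kernel of the symplectic form on $\ch(\F)$ is a foliation by curves $\F^{(1)}$, the {\bf first prolongation} of $\F$.

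Call an irreducible $\F^{(1)}$-invariant subvariety {\bf trivial} if it is $\ch(\F)$, or the zero section, or if it lies over a singular point. One says that $\ch(\F)$ is {\bf quasi-minimal} if all its irreducible invariant subvarieties which are homogeneous along the fibers are trivial.

Pereira \cite[Theorem 1]{Pe} proved that if $X$ is projective, $\mathcal L$ is ample and $k\gg0$, then a very generic foliation with $K_\F=\mathcal L^{\otimes k}$ has quasi-minimal characteristic variety. His proof uses two properties of a very generic foliation. The first, due to Coutinho and Pereira \cite{CP}, is that every leaf is Zariski dense. We call such foliations {\bf Zariski minimal}. The second is the existence of a non-resonant singularity, that is, one whose eigenvalues are linearly independent over $\mathbb Z$.

The first property is necessary: the Zariski closure of a leaf, placed in the zero section, is homogeneous and invariant. The second is not needed in dimension three \cite[Section 3]{Pe}. From dimension four on it is essential to the arguments of \cite{Pe}, and also to Jaoui's extension of them to vector fields \cite[Theorem C]{Ja}. Our main result makes no assumption on the eigenvalues, and allows degenerate singularities.

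\begin{THM}\label{T:1}
Let $\F$ be a Zariski minimal foliation on $X$ with at least one singular point. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The variety $\ch(\F)$ is quasi-minimal. If $n\ge3$, all its irreducible invariant subvarieties, homogeneous or not, are trivial.
\item[(b)] The dimension $n\ge4$ is even, and $\ch(\F)$ has exactly one non-trivial irreducible homogeneous invariant subvariety. It is the closure $Y_\omega$ of the line bundle spanned over $X_0$ by a twisted form $\omega\in H^0(X,\Omega^1_X\otimes M)$ with the same zero scheme as $\xi$. Either $\omega\wedge d\omega=0$ ({\bf integrable type}), or $\omega\wedge(d\omega)^{n/2-1}$ trivializes $\det N^*\F\otimes M^{\otimes n/2}$ on $X_0$ ({\bf contact type}).
\end{enumerate}
In particular, in odd dimension a singular foliation has quasi-minimal characteristic variety if and only if it is Zariski minimal.
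\end{THM}

A singular point is needed, as linear flows on simple abelian varieties of dimension at least three show.

In the setting of Pereira's theorem case (b) never occurs, and we can also treat prolongations of every order. Let $\F_j$ be the natural lift of $\F$ to the bundle $R_j\to X_0$ of transverse frames of order $j$, see \S\ref{SS:frames}.

\begin{THM}\label{T:2}
Let $X$ be projective and let $\mathcal L$ be ample. There is an integer $k_0$ such that, for every $k\ge k_0$ and every foliation $\F$ with $K_\F=\mathcal L^{\otimes k}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The foliation $\F$ is Zariski minimal.
\item[(ii)] The variety $\ch(\F)$ is quasi-minimal.
\end{enumerate}
If $n\ge3$ they are also equivalent to the following.
\begin{enumerate}
\item[(iii)] For every $j$, every leaf of $\F_j$ is Zariski dense in $R_j$.
\end{enumerate}
On $\mathbb P^n$ these equivalences hold in every degree.
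\end{THM}

Together with \cite{CP} this recovers Pereira's theorem, and it identifies the exceptions to that theorem: they are exactly the foliations with a proper invariant subvariety of positive dimension. We do not address whether those lie in a proper Zariski closed set. The next result shows that neither the parity condition in Theorem \ref{T:1} nor the lower bound on $k$ in Theorem \ref{T:2} can be removed.

\begin{THM}\label{T:3}
For every even $n\ge4$ there is a singular Zariski minimal foliation $\F$ on a projective manifold of dimension $n$ such that $K_\F$ is ample and $\ch(\F)$ is not quasi-minimal.
\end{THM}

\subsection{Weyl algebras}
Quasi-minimality comes from the work of Bernstein and Lunts on the Weyl algebra $A_n$. If a polynomial vector field $\xi$ on $\C^n$ has quasi-minimal characteristic variety, then $A_n(\xi+f)$ is a maximal left ideal for a suitable polynomial $f$ \cite[Proposition 6]{BL}. The quotient is a simple module of Gelfand--Kirillov dimension $2n-1$. Quasi-minimality for very generic $\xi$ of degree at least two was established in \cite{BL} for $n=2$, by Coutinho \cite{Co} for $n=3$, and by Pereira \cite{Pe} in general. For this application the extra subvariety in case (b) turns out to be harmless.

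\begin{THM}\label{T:4}
Let $\xi$ be a polynomial vector field on $\C^n$, $n\ge2$, with a finite non-empty zero set and with Zariski dense non-constant trajectories. For a zero $p$, let $\Lambda_p\subset\C$ be the additive group generated by the eigenvalues of $D\xi(p)$. If $f$ is a polynomial with $f(p)\notin\Lambda_p$ for every zero $p$, then $A_n(\xi+f)$ is a maximal left ideal. In particular this holds for all but countably many constants $f$.
\end{THM}

\subsection{Outline of the proof}
In place of the holonomy of a separatrix, used in \cite{Pe}, we work with the transverse Lie algebra $\fg$ of Malgrange's Galois groupoid \cite{Ma2}. Studying this algebra through Cartan's classification is an idea we take from Casale \cite{Ca}. Zariski minimality forces every structure attached to $\fg$ to be regular on a punctured neighborhood of a singular point, and few structures can be. Sections \ref{S:prol} and \ref{S:sub} construct $\fg$ and these structures. Sections \ref{S:first} and \ref{S:finite} contain the local analysis, and the remaining sections prove the four theorems.

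\section{Characteristic varieties and higher prolongations}\label{S:prol}

In this section and the next, $\F$ is Zariski minimal and $V=\C^{n-1}$. The constructions are standard in the theory of Lie pseudogroups. We give the proofs because we need them at every point of $X_0$.

\subsection{Transverse frames}\label{SS:frames}
A {\bf transverse frame} of order $j$ at $x\in X_0$ is the $j$-jet of a submersion $\phi:(X,x)\to(V,0)$ constant on the leaves. These frames form an algebraic principal bundle $R_j\to X_0$ under the group of $j$-jets of automorphisms of $(V,0)$, with $R_0=X_0$. The prolongation of $\xi$ to jets defines an algebraic foliation $\F_j$ on $R_j$, preserved by the group. Its leaves are locally the curves $x\mapsto j^j_x\phi$, $x\in\phi^{-1}(0)$. Over a flow box $\Delta\times T$, the space $R_j$ is the product of the disc $\Delta$ with the frame bundle of the transversal $T$, and $\F_j$ is tangent to the first factor. The foliation $\F^{(1)}$ has the same description, with $T^*T$ in place of the frame bundle.

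\begin{lemma}\label{L:P}
There are smooth irreducible closed invariant subvarieties $P_j\subset R_j$, with $P_0=X_0$, such that
\begin{enumerate}
\item every leaf contained in $P_j$ is Zariski dense in $P_j$;
\item the projection $P_{j+1}\to P_j$ is a surjective submersion;
\item $P_j\to X_0$ is a principal bundle under an algebraic subgroup $G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $P_j$, choose a minimal non-empty Zariski closed invariant subset $P_{j+1}$ of its preimage. Irreducible components and singular loci of invariant sets are invariant, and so are Zariski closures of leaves. Hence $P_{j+1}$ is smooth, irreducible, and satisfies (1). Its image in $P_j$ is a constructible union of leaves. It therefore contains a dense open set, meets every leaf, and equals $P_j$. The critical locus of $P_{j+1}\to P_j$ is closed, invariant and proper, so it is empty. Finally, a translate of $P_{j+1}$ by the structure group which meets $P_{j+1}$ is equal to it, by minimality. This gives (3), with $G_{j+1}$ the stabilizer.
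\end{proof}

A point $u\in P_1$ over $x$ is an isomorphism $N_x\F\to V$, and $G_1\subset GL(V)$.

\begin{lemma}\label{L:dict}
The Zariski closed $\F^{(1)}$-invariant subsets of $N^*\F_{|X_0}$ are the sets $\{u^*\alpha : u\in P_1,\ \alpha\in C\}$, where $C\subset V^*$ is Zariski closed and $G_1$-stable.
\end{lemma}

\begin{proof}
These sets are closed and invariant. Conversely, let $Y$ be closed and invariant. For $\alpha\in V^*$ the set $\{u\in P_1: u^*\alpha\in Y\}$ is closed and invariant, so it is empty or equal to $P_1$. Take for $C$ the set of $\alpha$ for which it is $P_1$.
\end{proof}

\subsection{The Lie algebra}
Let $\fw$ be the Lie algebra of formal vector fields on $(V,0)$, and let $\fw_j$ consist of those vanishing to order at least $j+1$. Write $R_\infty$, $P_\infty$, $G_\infty$ for the inverse limits. The canonical $\fw$-valued $1$-form $\vartheta$ on $R_\infty$ sends the velocity of a family of frames $\phi_t$, based at points $x_t$, to the formal field $w$ such that
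\[
\partial_t\phi_t|_{t=0}=w\circ\phi_0 .
\]
It is equivariant, and on vertical vectors it is the tautological identification with $\fw_0$. At a point $u=(u_j)$ it induces a surjection $T_{u_j}R_j\to\fw/\fw_j$, with kernel $T\F_j$, which depends only on $u_{j+1}$ and does so algebraically. For $j=0$ this surjection is $-u_1$.

If $f$ is a local first integral, its expansion $F$ in the variable frame satisfies $dF+\vartheta F=0$. Differentiating gives $d\vartheta(a,b)=-[\vartheta(a),\vartheta(b)]$, that is,
\begin{equation}\label{E:MC}
\vartheta([a,b])=a(\vartheta(b))-b(\vartheta(a))+[\vartheta(a),\vartheta(b)].
\end{equation}

\begin{lemma}
The form $\vartheta$ maps all the tangent spaces of $P_\infty$ onto one and the same closed subalgebra $\fg\subset\fw$.
\end{lemma}

\begin{proof}
Sending $u_{j+1}$ to the image of $T_{u_j}P_j$ defines a morphism from $P_{j+1}$ to a Grassmannian of $\fw/\fw_j$. Over a flow box, $P_j$ and $\vartheta$ are pulled back from the frames of the transversal. So the morphism is constant on leaves, and hence constant. These subspaces surject onto one another by Lemma \ref{L:P}. Let $\fg$ be their limit. On $P_\infty$ both $\vartheta$ and $d\vartheta$ take values in $\fg$, so $\fg$ is a subalgebra.
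\end{proof}

Set $\fg_j=\fg\cap\fw_j$. By construction $\fg/\fg_0=V$, the group $G_\infty$ preserves $\fg$, and $\fg_0/\fg_j$ is the Lie algebra of $G_j$. In particular the Lie algebra of $G_1$ is the image of $\fg_0$ acting on $\fg/\fg_0$. Since $\fg$ is transitive, $\fg_0$ contains no non-zero ideal of $\fg$.

For $j\ge1$ the kernel of $G_{j+1}\to G_j$ is a vector group. Hence $P_\infty$ has holomorphic sections over small polydiscs. Moreover, on the finite \'etale cover $P_1/G_1^0$ of $X_0$ all the structure groups reduce to their identity components $G_j^0$.

\section{From subalgebras to foliations}\label{S:sub}

Let $B$ be a small ball centered at a singular point, which we take as the origin. We put a star on a set to remove the origin from it. As $B^*$ is simply connected, we can fix over it a reduction of the structure groups to the $G_j^0$.

Let $L\subset B^*$ be an immersed invariant submanifold. A {\bf transverse field} on $L$ is a section of $TL/T\F$ which comes locally from a vector field on the space of leaves. Let $\fs_0\subset\fs$ be finite-dimensional Lie algebras. A {\bf transverse action} of $(\fs,\fs_0)$ on $L$ is a homomorphism from $\fs$ to the Lie algebra of transverse fields such that, at each $x\in L$, the evaluation $\fs\to T_xL/T_x\F$ is surjective and its kernel $\fs_x$ is the image of $\fs_0$ under an automorphism of $\fs$.

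\begin{prop}\label{P:sub}
Let $\fh$ be a subalgebra with $\fg_0\subsetneq\fh\subset\fg$.
\begin{enumerate}
\item It determines a smooth foliation $\G$ on $B^*$ which contains $\F$ and has codimension $\dim\fg/\fh$.
\item Let $\mathfrak i\subset\fg_0$ be a closed ideal of $\fh$ of finite codimension. Every simply connected leaf of $\G$ carries a transverse action of $(\fh/\mathfrak i,\fg_0/\mathfrak i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Pull $\vartheta$ back by local sections of the reduced bundle. The subspace $\fh/\fg_0\subset V$ is stable under $\fg_0$, hence under $G_1^0$. So $T\G=\vartheta^{-1}(\fh)$ is a well-defined subbundle of $TB^*$. It is involutive by (\ref{E:MC}).

For (2), put $\fs=\fh/\mathfrak i$ and $\fs_0=\fg_0/\mathfrak i$, and let $L$ be the leaf. The ideal $\mathfrak i$ contains some $\fg_j$ and is $\fg_0$-stable, so $G^0_{j+1}$ acts on the pair $(\fs,\fs_0)$. Let $E\supset E_0$ be the associated bundles of Lie algebras on $L$. The form $\vartheta$ identifies $TL/T\F$ with $E/E_0$. By (\ref{E:MC}), $d+\operatorname{ad}\vartheta$ is a flat connection on $E$, and it is compatible with the bracket. As $L$ is simply connected, the flat sections form a Lie algebra which maps isomorphically to every fiber.

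Let $\sigma,\tau$ be flat sections. Choose local vector fields $a,b$ on $L$ with $\vartheta(a)=\sigma+\alpha$ and $\vartheta(b)=\tau+\beta$, where $\alpha,\beta$ take values in $\fs_0$. Modulo $\fs_0$, equation (\ref{E:MC}) gives
\[
\vartheta([a,b])\equiv-[\sigma+\alpha,\tau]+[\tau+\beta,\sigma]+[\sigma+\alpha,\tau+\beta]\equiv-[\sigma,\tau].
\]
Taking $\tau=0$ and $b=\xi$ shows that $a$ defines a transverse field. The general case shows that $\sigma\mapsto-a \bmod T\F$ is a homomorphism.
\end{proof}

\section{From foliations to first integrals}\label{S:first}

\subsection{Foliations on a punctured ball}
We need the following auxiliary statement. In codimension one it is a case of Malgrange's singular Frobenius theorem, whose version in higher codimension assumes that the conormal sheaf is free \cite{Ma1}. Isolated singularities of codimension two foliations on $(\C^4,0)$ are discussed by Cerveau and Lins Neto \cite{CL}, who rule them out in the homogeneous case.

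\begin{prop}\label{P:first}
Let $\G$ be a smooth holomorphic foliation of dimension $e\ge2$ and codimension $r\ge1$ on a punctured neighborhood of $0\in\C^n$. Then $\G$ is defined by a germ $F:(\C^n,0)\to(\C^r,0)$ which is a submersion away from $0$. If $r\ge2$, it is also a submersion at $0$.
\end{prop}

The proof uses two classical theorems.

\smallskip
\noindent\emph{Rothstein's extension theorem} \cite{Ro}, \cite[Chapter 2]{Si}. Let $\Delta'\Subset\Delta$ be concentric polydiscs and let $U\subset\C^m$ be a polydisc. A closed analytic subset of $(\Delta\setminus\overline{\Delta'})\times U$ of pure dimension at least $m+2$ extends to a closed analytic subset of $\Delta\times U$ of the same pure dimension.

\smallskip
\noindent\emph{Grothendieck's connectedness theorem} \cite[XIII, 2.1]{SGA}. On a normal analytic germ of dimension at least $m+2$, the common zero set of $m$ functions is not the union of two positive-dimensional germs meeting only at the base point.

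\begin{proof}[Proof of Proposition \ref{P:first}]
\emph{Step 1: the graph of $\G$ extends.} The pairs $(x,y)$ of nearby points on the same plaque form a germ of submanifold $\mathcal V$, of dimension $n+e$, along the punctured diagonal. Choose small polydiscs $\Delta'\Subset\Delta$ centered at $0$. In the coordinates $(x,y-x)$, the germ $\mathcal V$ gives a closed submanifold of $(\Delta\setminus\overline{\Delta'})\times U$ for a small polydisc $U\subset\C^n$. Since $e\ge2$, it extends to $\Delta\times U$. By analytic continuation the extension contains $\mathcal V$ along the whole diagonal of $\Delta^*$.

Thus, for a small ball $\Omega$ centered at $0$, there is an irreducible closed analytic subset of $\Omega\times\Omega$ of dimension $n+e$ which contains $\mathcal V$ along the diagonal of $\Omega^*$. Let $\Gamma$ be its normalization and let $s,t:\Gamma\to\Omega$ be the projections. The map $(s,t)$ is finite. The manifold $\mathcal V$ lifts to an open subset of $\Gamma$, and the diagonal lifts to a map $\delta:\Omega^*\to\Gamma$.

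Let $a$ be a vector field tangent to $\G$ on an open set $O\subset\Omega^*$. The fields $(a,0)$ and $(0,a)$ are tangent to $\mathcal V$. By irreducibility, fields of this form are tangent to the image of $\Gamma$ wherever they are defined. Their flows therefore lift to $s^{-1}(O)$ and $t^{-1}(O)$ respectively. We call them left and right flows.

Let $\Gamma^\circ$ be the set of smooth points of $\Gamma$ over $\Omega^*\times\Omega^*$ at which $s$ and $t$ are both submersions. It contains the image of $\delta$, its complement is analytic, and it is preserved by both kinds of flows.

\smallskip
\emph{Step 2: a leaf through the origin.} Let $\gamma$ be the intersection of $\Omega$ with a line through $0$. Let $C$ be the irreducible component of $s^{-1}(\gamma)$ containing $\delta(\gamma^*)$. It has dimension $e+1$, and its image in $\Omega\times\Omega$ is closed, so that image contains $(0,0)$. The set $C\cap s^{-1}(0)$ has pure dimension $e$ and is preserved by right flows. Its image under $t$ therefore has an irreducible component $Z\ni0$ which has dimension $e$ and is $\G$-invariant.

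\smallskip
\emph{Step 3: a good fiber of $s$.} Fix $z\in Z^*$, and let $L$ be the irreducible component of $s^{-1}(z)$ through $\delta(z)$. The set $t(L)$ is closed, irreducible of dimension $e$, and contains the plaque through $z$. Hence $t(L)=Z$, and there is $w\in L$ with $t(w)=0$.

The set $L'=L\setminus t^{-1}(0)$ is connected of dimension $e$, and the right flows have open orbits on it. So it is a single orbit, and $L'\subset\Gamma^\circ$. In particular $s^{-1}(z)$ is smooth along $L'$, and no other component of it meets $L'$. This fiber is cut out by $n\le\dim\Gamma-2$ equations. By the connectedness theorem it coincides with $L$ near $w$. Therefore, near $w$,
\begin{equation}\label{E:good}
s^{-1}(z)\setminus\{w\}\subset\Gamma^\circ .
\end{equation}

\smallskip
\emph{Step 4: the first integral.} Let $T\simeq(\C^r,0)$ be a transversal to $\G$ at $z$, and let $Q$ be the germ of $s^{-1}(T)$ at $w$. Left flows identify $(\Gamma,w)$ with $(\C^e,0)\times Q$, and $t$ is constant along the first factor. So $Q$ is normal of dimension $n$, and $t_{|Q}$ is a local biholomorphism on $Q\cap\Gamma^\circ$. By (\ref{E:good}), the analytic set $Q\setminus\Gamma^\circ$ meets the central fiber of $s:Q\to T$ only at $w$. Its dimension is thus at most $r\le n-2$.

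The coordinate vector fields of $\C^n$ lift through $t$ to $Q\cap\Gamma^\circ$, and the lifts $v_i$ extend to $Q$ by normality. They satisfy $v_i(t_j)=\delta_{ij}$. Their flows move $w$ through a set of dimension $n$, so $w$ is a smooth point of $Q$, and $t_{|Q}$ is invertible at $w$.

Set $F=s\circ(t_{|Q})^{-1}$. It is constant on plaques, since right flows preserve $s$, and it is a submersion outside a set of codimension two. Away from $0$ it factors locally through the $r$-dimensional space of plaques, so its critical set there is a hypersurface or empty. Hence it is empty.

Finally, the critical set of $F$ is defined by the maximal minors of an $r\times n$ matrix. If it is not empty, it has dimension at least $r-1$. So it is empty when $r\ge2$.
\end{proof}

\subsection{Adding a tangent vector field}
From here to the end of Section \ref{S:finite}, $\xi=\sum a_i\partial_{x_i}$ is a holomorphic vector field with an isolated zero at $0\in\C^n$. The next lemma is a variant of the division argument in \cite[Section 3]{Pe}.

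\begin{lemma}\label{L:Koszul}
Let $\omega=\sum b_i\,dx_i$ be a germ of holomorphic $1$-form with no zero away from $0$, and suppose $\omega(\xi)=0$. Then $n$ is even and $(a_1,\dots,a_n)=(b_1,\dots,b_n)$ as ideals. If $\omega=dH$, then also $\Div\xi(0)=0$.
\end{lemma}

\begin{proof}
The $a_i$ form a regular sequence, so $b=Ca$ for a skew-symmetric holomorphic matrix $C$. Then $b$ has an isolated zero at $0$, and in the same way $a=C'b$ with $C'$ skew-symmetric. The rows of $1-C'C$ are relations among the $a_i$, so they vanish at $0$. Thus $C(0)$ is invertible and $n$ is even. If $\omega=dH$, skew-symmetry gives $\Div\xi=\sum_{i,j}(\partial_iC'_{ij})\,\partial_jH$, which vanishes at $0$.
\end{proof}

\begin{cor}\label{C:codim1}
If $\xi$ is tangent to a foliation $\G$ as in Proposition \ref{P:first}, then $r=1$ and $n\ge4$ is even. Moreover $\G$ is defined by a function $H$ with an isolated critical point at $0$.
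\end{cor}

\begin{proof}
Apply the lemma to $dH$, where $H$ is a component of $F$. It gives that $n$ is even and $dH(0)=0$. So $F$ is not a submersion at $0$, and $r=1$.
\end{proof}

\section{Transverse actions near a singular point}\label{S:finite}

A pair $\fs_0\subsetneq\fs$ of Lie algebras is {\bf primitive} if $\fs_0$ is a maximal subalgebra and contains no non-zero ideal of $\fs$.

\begin{prop}\label{P:finite}
Let $B$ be a small ball centered at $0$. Let $Z$ be either $B$, with $n\ge3$, or a hypersurface $\{H=0\}\subset B$ through $0$, where $n\ge4$, $\xi(H)=0$ and $H$ has an isolated critical point at $0$. Suppose that $Z^*$ carries a transverse action of a finite-dimensional primitive pair $(\fs,\fs_0)$. Then $Z=B$, the algebra $\fs$ is $\mathfrak{sl}(\C^n)$ or $\mathfrak{sp}(\C^n)$, and $\fs_0$ is the stabilizer of a line in $\C^n$.
\end{prop}

\begin{proof}
The space $Z$ is Stein, normal and Cohen--Macaulay of dimension $d\ge3$, so $H^1(Z^*,\mathcal O)=0$. Hence every element of $\fs$ lifts to a vector field on $Z^*$, and the lift extends to $Z$. The lifts form a Lie algebra $\widetilde\fs$, which is an extension of $\fs$ by $\mathcal O(Z)\xi$. They all vanish at $0$, since their flows preserve the zero set of $\xi$.

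Let $\mathrm{vol}$ be $dx_1\wedge\dots\wedge dx_n$ if $Z=B$, and its quotient by $dH$ otherwise. Put $\Theta=i_\xi\mathrm{vol}$. This is a transverse volume form on $Z^*$. We first claim that
\begin{equation}\label{E:van}
f=\Theta(b_1,\dots,b_{d-1})\in\mathcal O(Z)\quad\text{vanishes at $0$ for all } b_i\in\widetilde\fs .
\end{equation}
This is clear if $Z=B$. Otherwise the maximal minors of the matrix with columns $\xi,b_1,\dots,b_{d-1}$ are the functions $\pm f\,\partial_iH$. Let $J\ne0$ be the ideal of $\mathcal O_{Z,0}$ generated by the $\partial_iH$. By Lemma \ref{L:Koszul} the entries of $\xi$ lie in $J$, so $fJ\subset\fm J$. Nakayama's lemma gives $f(0)=0$.

\smallskip
\emph{The algebra $\fs$ is semisimple.} Otherwise it has a non-zero abelian ideal $\mathfrak a$. For $x\in Z^*$, primitivity gives $\mathfrak a+\fs_x=\fs$. Then $\mathfrak a\cap\fs_x$ is an ideal of $\fs$, so it is zero. Evaluating $\Theta$ on a basis of $\mathfrak a$ gives a function with no zero on $Z^*$, hence with no zero at $0$. This contradicts (\ref{E:van}).

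\smallskip
\emph{The subalgebra $\fs_0$ is parabolic.} By Morozov's theorem, a maximal subalgebra of $\fs$ is parabolic or reductive in $\fs$ \cite[VIII, \S10]{Bou}. Suppose the latter holds. As $\fs_0$ is its own normalizer, it is algebraic, and so the Killing form of $\fs$ is non-degenerate on each $\fs_x$. Let $f_I$ be the values of $\Theta$ on the subsets with $d-1$ elements of an orthonormal basis of $\fs$. By the Cauchy--Binet formula, $\sum_If_I(x)^2$ is the Gram determinant of a basis of $\fs_x^\perp$. So $\sum f_I^2$ has no zero on $Z^*$, which again contradicts (\ref{E:van}).

\smallskip
\emph{The divergence of $\xi$ does not vanish at $0$.} For $a\in\widetilde\fs$ write $L_a\Theta=g_a\Theta$, with $g_a\in\mathcal O(Z)$. Then
\[
g_\xi=(\Div\xi)_{|Z},\qquad g_{h\xi}=hg_\xi,\qquad g_{[a,b]}=a(g_b)-b(g_a).
\]
In particular $a\mapsto g_a(0)$ is a character of $\widetilde\fs$.

Since $\fs_x$ is parabolic, it contains an element $v_x$ acting on $\fs/\fs_x$ with trace $-1$. A compact group of automorphisms of $\fs$ is transitive on the set of possible $\fs_x$, so we can take all the $v_x$ in a bounded subset of $\fs$. Let $a$ be any lift of $v_x$, so that $a(x)=c\,\xi(x)$ for some $c\in\C$. The field $a-c\xi$ vanishes at $x$, and computing $L_{a-c\xi}\Theta$ at $x$ gives
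\begin{equation}\label{E:trace}
g_a(x)-c\,g_\xi(x)=1 .
\end{equation}

Suppose $g_\xi(0)=0$. Then the character above factors through the semisimple algebra $\fs$, so $g_a(0)=0$ for every $a\in\widetilde\fs$. Choose the lifts by a fixed linear section $\fs\to\widetilde\fs$, and let $x\in Z^*$ tend to $0$ inside $\{g_\xi=0\}$. The left side of (\ref{E:trace}) tends to $0$, which is absurd. Hence $\Div\xi(0)\neq0$, and Lemma \ref{L:Koszul} shows that $Z=B$.

\smallskip
\emph{Conclusion.} Shrink $B$ so that $g_\xi$ is a unit. Each element of $\fs$ then has a unique lift $a$ with $g_a=0$, and these lifts define an action of $\fs$ on $B$ fixing $0$. For the lift of $v_x$, equation (\ref{E:trace}) gives $c\ne0$. Thus the action is infinitesimally transitive on $B^*$.

An analytic action of a semisimple Lie algebra is linearizable at a fixed point \cite{GS}. We obtain a connected semisimple subgroup of $GL(\C^n)$ which is transitive on $\C^n\setminus\{0\}$. Such a group is $SL(\C^n)$ or $Sp(\C^n)$, by the classification of transitive actions on projective spaces \cite{On}. In both cases the only line preserved by the stabilizer of a vector $x\ne0$ is $\C x$. So $\xi(x)\in\C x$, and $\fs_x$ is the stabilizer of this line.
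\end{proof}

\section{Proof of Theorem \ref{T:1}}

We use Cartan's classification in the following form, see \cite{Gu}.

\begin{thm}\label{T:Cartan}
Let $(\fs,\fs_0)$ be a primitive pair, with $\fs$ linearly compact of infinite dimension and $\fs_0$ open of codimension $q$. Then $\fs$ is isomorphic to one of the following algebras of formal vector fields on $(\C^q,0)$, and $\fs_0$ corresponds to the fields vanishing at $0$:
all fields $(W)$; those preserving a volume form, exactly $(S)$ or up to a constant factor $(CS)$; those preserving a symplectic form, exactly $(H)$ or up to a constant factor $(CH)$; those preserving a contact distribution $(K)$.
\end{thm}

In the first five cases the image of $\fs_0$ in $\mathfrak{gl}(\C^q)$ contains $\mathfrak{sl}(\C^q)$ or $\mathfrak{sp}(\C^q)$. For $q\ge2$ the corresponding group is transitive on non-zero vectors and on non-zero covectors.

\begin{prop}\label{P:structure}
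Let $\F$ be singular and Zariski minimal, with $n\ge3$. One of the following holds.
\begin{enumerate}
\item[(A)] The pair $(\fg,\fg_0)$ is of type $W$, $S$, $CS$, $H$ or $CH$, or it is $\mathfrak{sl}(\C^n)$ with the stabilizer of a line. The group $G_1^0$ is transitive on $V^*\setminus\{0\}$.
\item[(B)] The dimension $n$ is even, $G_1^0$ preserves a hyperplane $D\subset V$, and it is transitive on $V^*\setminus D^\perp$. The skew form $D\times D\to V/D$ induced by the bracket of $\fg$ is zero or non-degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
Given a hyperplane $D$, let $U_D\simeq\Hom(V/D,D)$ be the group of automorphisms of $V$ which are trivial on $D$ and on $V/D$. The $U_D$-orbit of $\alpha\in V^*\setminus D^\perp$ is $\alpha+D^\perp$. So the transitivity in (B) follows once we know that $G_1^0$ contains $U_D$ and is transitive on $D^*\setminus\{0\}$.

\smallskip
Suppose first that $\fg_0$ is maximal in $\fg$. If $\fg$ has infinite dimension we apply Theorem \ref{T:Cartan}. Otherwise we apply Proposition \ref{P:sub} with $\fh=\fg$ and $\mathfrak i=0$, and then Proposition \ref{P:finite} with $Z=B$. We obtain (A) unless $\fg$ is of type $K$ or is $\mathfrak{sp}(\C^n)$. In these two cases $n$ is even, and $V$ has a contact hyperplane $D$. The image of $\fg_0$ in $\mathfrak{gl}(V)$ preserves $D$, induces on it the conformal symplectic algebra, and contains $\Hom(V/D,D)$. This gives (B), with a non-degenerate form.

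\smallskip
Suppose now that there is a subalgebra $\fg_0\subsetneq\fh\subsetneq\fg$. By Proposition \ref{P:sub} and Corollary \ref{C:codim1}, $n\ge4$ is even and
\begin{equation}\label{E:codim}
\text{every subalgebra strictly between $\fg_0$ and $\fg$ has codimension one in $\fg$.}
\end{equation}
In particular $\fg_0$ is maximal in $\fh$. Put $D=\fh/\fg_0$. The skew form on $D$ is zero.

Let $\mathfrak i$ be the largest ideal of $\fh$ contained in $\fg_0$. It is closed, and $(\fh/\mathfrak i,\fg_0/\mathfrak i)$ is primitive. The foliation attached to $\fh$ has a first integral $H$ with $H(0)=0$ and an isolated critical point at $0$. After shrinking $B$, the leaf $\{H=0\}^*$ is simply connected, because $n\ge4$ \cite[Theorem 5.2]{Mi}. Propositions \ref{P:sub} and \ref{P:finite} show that $\fh/\mathfrak i$ has infinite dimension. It is not of type $K$, as $\dim D=n-2$ is even. By Theorem \ref{T:Cartan}, $G_1^0$ is transitive on $D\setminus\{0\}$ and on $D^*\setminus\{0\}$.

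The algebraic group $G_1^0\cap U_D$ is a $G_1^0$-stable linear subspace of $\Hom(V/D,D)$, so it is trivial or equal to $U_D$. It contains the unipotent radical of $G_1^0$, since $D$ and $V/D$ are irreducible. If it were trivial, $G_1^0$ would be reductive and $D$ would have an invariant complementary line. The preimage of that line in $\fg$ would be a subalgebra of codimension $n-2\ge2$, contrary to (\ref{E:codim}). Hence $U_D\subset G_1^0$, and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
An irreducible invariant subvariety which does not lie over a singular point is the closure of one of the sets in Lemma \ref{L:dict}. It is homogeneous exactly when $C$ is a cone. If $n=2$, the only non-empty closed cones in $V^*$ are $\{0\}$ and $V^*$. If $n\ge3$ and (A) holds, these are the only non-empty closed $G_1$-stable sets. In both cases we obtain (a).

Suppose that (B) holds. The group $G_1$ preserves the open orbit of $G_1^0$, and hence the line $D^\perp$. The non-empty closed $G_1$-stable cones are thus $\{0\}$, $D^\perp$ and $V^*$. The second defines an algebraic line subbundle of $N^*\F_{|X_0}$. Since $X\setminus X_0$ is finite, it is spanned by some $\omega\in H^0(X,\Omega^1_X\otimes M)$. By Lemma \ref{L:Koszul}, $\omega$ and $\xi$ have the same zero scheme. By (\ref{E:MC}), the restriction of $d\omega$ to $\ker\omega$ at any point of $X_0$ is, up to a non-zero factor, the pull-back of the skew form on $D\simeq\ker\omega/T\F$. This gives the two types in (b).
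\end{proof}

\section{Proof of Theorem \ref{T:2}}

We have seen that (ii) implies (i), and clearly (iii) implies (i). Assume (i). We work in rational cohomology, where restriction from $X$ to $X_0$ is injective in degrees at most $2n-2$. Put $\ell=c_1(\mathcal L)$ and $\kappa=c_1(K_\F)=k\ell$. For large $k$ we have $c_n(TX\otimes K_\F)\ne0$, so $\F$ is singular.

On $\mathbb P^n$ write $K_\F=\mathcal O(d-1)$. The zero scheme of $\xi$ has length $1+d+\dots+d^n$, so $\F$ is singular here too. Moreover $d\ge2$, since foliations of degree $d\le1$ have invariant hyperplanes.

\subsection{Excluding case (b)}
Define classes $\nu_i\in H^{2i}(X)$ by $\sum\nu_i=c(\Omega^1_X)/(1+\kappa)$. They restrict to the Chern classes of $N^*\F$, they depend only on $k$, and $\nu_i/k^i\to(-\ell)^i$ as $k\to\infty$. In case (b), $\omega$ is a nowhere vanishing section of $N^*\F\otimes M$ on $X_0$. With $\mu=c_1(M)$ this gives
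\begin{equation}\label{E:top}
\sum_{i=0}^{n-1}\nu_i\,\mu^{n-1-i}=0 .
\end{equation}

Suppose $\omega$ is of integrable type. Bott's vanishing theorem \cite{Bo} on $X_0$ gives $\mu^2=0$, so (\ref{E:top}) becomes $\nu_{n-2}\,\mu=-\nu_{n-1}$. Multiplication by $\ell^{n-2}$ is an isomorphism $H^2(X)\to H^{2n-2}(X)$, by the hard Lefschetz theorem. Hence for large $k$ the class $\mu$ is determined by $k$, and $\mu/k\to\ell$. This contradicts $\mu^2=0$ once $k$ is large. On $\mathbb P^n$, the equation $\mu^2=0$ would make $\omega$ a non-zero holomorphic $1$-form, which is impossible.

Suppose $\omega$ is of contact type. Then $\mu=\frac2n(\kappa+c_1(X))$. The left side of (\ref{E:top}) is a polynomial in $k$ whose coefficient of degree $n-1$ is
\[
\frac{(2/n)^n-1}{2/n+1}\,\ell^{n-1}\ne0 .
\]
So (\ref{E:top}) fails for large $k$. On $\mathbb P^n$ we have $M=\mathcal O(q+1)$, where $q=1+2d/n\le d$. The zero scheme of $\omega$ then has length
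\[
c_n(\Omega^1(q+1))=q^n-q^{n-1}+\dots+1\le d^n,
\]
which is less than the length for $\xi$. In all cases Theorem \ref{T:1} now gives (ii).

\subsection{Higher prolongations}
Let $n\ge3$. We are in case (A) of Proposition \ref{P:structure}. We may check relations among Chern classes on the finite \'etale cover $P_1/G_1^0$, where the structure groups are connected.

If $\fg$ is of type $S$, $CS$, $H$ or $CH$, the divergence is a continuous character $\chi$ of $\fg$. Its restriction to $\fg_0$ is minus the trace on $\fg/\fg_0$. By (\ref{E:MC}), $d-\chi(\vartheta)$ is a flat connection on $\det N\F$. Hence $\kappa+c_1(X)=0$, which is false for large $k$ and on $\mathbb P^n$.

If $\fg=\mathfrak{sl}(\C^n)$, the associated bundle with fiber $\fg$ is flat, as in Proposition \ref{P:sub}. It is filtered with graded pieces $N\F$, $N\F\otimes N^*\F$ and $N^*\F$. The vanishing of its second Chern character reads $n(c_1^2-2c_2)(N\F)=c_1(N\F)^2$, that is,
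\[
n\bigl(c_1(X)^2-2c_2(X)-\kappa^2\bigr)=(\kappa+c_1(X))^2 .
\]
This is false for large $k$, and on $\mathbb P^n$ it forces $d=0$.

So $\fg$ is of type $W$. Its filtration is determined by the pair $(\fg,\fg_0)$, because $\fg_{j+1}=\{v\in\fg_j:[v,\fg]\subset\fg_j\}$. Hence $\dim\fg/\fg_j=\dim\fw/\fw_j$, and $P_j=R_j$ for all $j$. Lemma \ref{L:P} gives (iii). \qed

\section{Exceptions in even dimension}

In this section we prove Theorem \ref{T:3}.

\subsection{The construction}
Let $n\ge4$ be even. Let $A$ be a simple abelian variety of dimension $n+1$, let $X\subset A$ be a smooth ample divisor, and put $E=H^0(A,\Omega^1_A)$. The bundle $K_X$ is ample. Each $\eta\in\bigwedge^{n-1}E$ restricts to a section $\xi_\eta$ of $\Omega^{n-1}_X=TX\otimes K_X$, and these sections generate that bundle. We use two facts about subvarieties $Y\subset A$.

First, if $Y\ne A$ is smooth, its normal bundle is ample \cite[Proposition 4.1]{Ha}. So the $n$-dimensional variety of pairs $(y,[\alpha])\in Y\times\mathbb P(E)$ with $\alpha_{|T_yY}=0$ is finite over $\mathbb P(E)$, and hence maps onto it. Thus the restriction to $Y$ of any non-zero element of $E$ has a finite non-empty zero set.

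Second, if $Y$ is irreducible of dimension $m$, the elements of $\bigwedge^mE$ vanishing on its smooth part form a proper subspace. This is the null space of $\int_Y\alpha\wedge\overline\alpha$, so it depends only on the homology class of $Y$. There are therefore only countably many such subspaces.

Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $A$, $X$ and all these subspaces are defined. Choose $(\omega,\sigma)\in E\times\bigwedge^2E$ generic over $\Bbbk$. Forms of the shape $\omega'\wedge\sigma'^j$ span $\bigwedge^{2j+1}E$, so
\begin{equation}\label{E:nonzero}
\omega\wedge\sigma^j\ \text{ vanishes identically on no subvariety of dimension at least } 2j+1 .
\end{equation}
Put $\eta=\omega\wedge\sigma^{n/2-1}$. Under $\bigwedge^{n-1}E\simeq\bigwedge^2E^*$, every bivector of the maximal rank $n$ has this shape. Hence $\eta$ is generic over $\Bbbk$. Let $\F$ be defined by $\xi=\xi_\eta$.

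At a point where $\omega_{|T_xX}\ne0$, the space $T_xX\cap\ker\omega$ is a hyperplane in the symplectic space $(\ker\omega,\sigma)$. So $\xi(x)\neq0$, and $\xi(x)$ spans the kernel of $\sigma$ on this hyperplane. Therefore $\sing(\F)$ is the zero set of $\omega_{|X}$. It is finite and non-empty, and its points are generic points of $X$ over $\Bbbk$, since the Gauss map sends them to $[\omega]$. Moreover, on $X$,
\begin{equation}\label{E:killed}
i_\xi(\omega\wedge\sigma^j)=0\quad\text{for all } j\ge0 .
\end{equation}
These forms are closed, so they are invariant along $\F$. In particular $\omega$ spans a non-trivial homogeneous invariant subvariety of $\ch(\F)$.

\subsection{The leaves are Zariski dense}
Let $Y$ be the Zariski closure of a leaf, chosen with minimal dimension $e$, and suppose that $e<n$. Then $Y_0=Y\cap X_0$ has no proper non-empty closed invariant subset, and in particular it is smooth.

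By (\ref{E:nonzero}) and (\ref{E:killed}), $e$ cannot be odd. Write $e=2j+2$. The restrictions of $\omega$ and $\omega\wedge\sigma^j$ to $Y_0$ are non-zero and invariant, so they have no zeros. From the first we see that $Y\ne Y_0$, so $Y$ contains a singular point of $\F$. The second trivializes $\det(TY_0/T\F)$, while $\eta$ trivializes $\det N\F$. Hence the normal bundle $N$ of $Y_0$ in $X$ has trivial determinant.

Let $\mathcal H$ be the smallest subvariety of the Hilbert scheme of $X$ which is defined over $\Bbbk$ and contains $[Y]$. Its members cover $X$, because $Y$ contains a generic point of $X$. By generic smoothness, $T_{[Y]}\mathcal H\subset H^0(Y_0,N)$ generates $N$ at a general point. Regular functions on $Y_0$ are constant, since $e\ge2$ and $Y\setminus Y_0$ is finite. As $\det N$ is trivial, it follows that $N$ is trivial and that $\dim\mathcal H\le n-e$.

Consider the linear map $\bigwedge^{n-1}E\to H^0(Y_0,N\otimes K_X)$, whose image generates $N\otimes K_X$. Its kernel is defined over the field $\Bbbk([Y])$, which has transcendence degree at most $n-e$, and it contains the generic element $\eta$. So the kernel has codimension at most $n-e$. Thus $N\otimes K_X$, of rank $n-e$, is generated by $n-e$ sections and is trivial. Then $K_X^{\otimes(n-e)}$ is trivial on $Y_0$. This is absurd, since $K_X$ is ample and $Y_0$ contains complete curves. \qed

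\begin{remark}
These examples are of integrable type. Forms of contact type arise by restricting a contact form of $\mathbb P^{n+1}$ to a general hypersurface. Their kernels are the Hamiltonian foliations studied in \cite{BL} and \cite{Lu}. We neither prove nor use the Zariski minimality of those foliations.
\end{remark}

\section{Maximal left ideals}

We now prove Theorem \ref{T:4}. The reduction to invariant subvarieties and the use of eigenvalues follow \cite{BL}. The additional work is in Case 3 below.

Let $p$ be a zero of $\xi$, with analytic local ring $(\mathcal O,\fm)$. The eigenvalues of $\xi$ on $\fm^j/\fm^{j+1}$ lie in $\Lambda_p$. So if $g(p)\notin\Lambda_p$ and $I$ is a $\xi$-stable ideal, then $\xi+g$ is bijective on each $\mathcal O/(I+\fm^j)$. By Krull's intersection theorem,
\begin{equation}\label{E:inj}
\xi+g\ \text{ is injective on }\ \mathcal O/I .
\end{equation}

Suppose that $A_n(\xi+f)\subsetneq J\subsetneq A_n$ for a left ideal $J$, and put $\mathcal M=A_n/J$. For the order filtration, the graded ideal of $A_n(\xi+f)$ is the prime ideal of $\ch(\F)$. So the characteristic variety $\ch(\mathcal M)$ is a proper subset of $\ch(\F)$. Its components are homogeneous and involutive \cite{Ga}, hence invariant. The symbol of a vector field vanishes on $Y_\omega$ exactly when the field lies in $\ker\omega$, so $Y_\omega$ is not involutive when $\omega$ is of contact type. By Theorem \ref{T:1}, there are three possibilities for the part of $\ch(\mathcal M)$ over $X_0$.

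\smallskip
\emph{Case 1: it is empty.} By Kashiwara's equivalence, $\mathcal M$ is a sum of Dirac modules $\delta_p$ at zeros of $\xi$. So $\xi+f$ kills a non-zero element of some $\delta_p$. This module is the union of the duals of the spaces $\mathcal O/\fm^j$, and $\xi+f$ acts on it as the transpose of $-(\xi+\Div\xi-f)$. Since $\Div\xi(p)\in\Lambda_p$, this contradicts (\ref{E:inj}) with $I=\fm^j$.

\smallskip
\emph{Case 2: it is the zero section.} On a punctured ball $B^*$ around a zero $p$, the module $\mathcal M$ is a non-zero flat bundle. As $B^*$ is simply connected, it has a non-zero $\mathcal D$-linear map to $\mathcal O_{B^*}$. The image of $1$ extends to $B$ and is killed by $\xi+f$. This contradicts (\ref{E:inj}) with $I=0$.

\smallskip
\emph{Case 3: it is $Y_\omega$, with $\omega$ integrable.} Near a zero $p$, Corollary \ref{C:codim1} gives a first integral $H$ of $\omega$ with $H(p)=0$ and an isolated critical point. The hypersurface $Z=\{H=0\}$ is normal, and $Z^*$ is simply connected.

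Let $\mathcal S$ be the complex of holomorphic solutions of $\mathcal M$. Its microsupport is $\ch(\mathcal M)$ \cite[Theorem 11.3.3]{KS}, which over $B^*$ is spanned by $dH$. Let $z\in Z^*$, and let $T$ be a disc transverse to $Z$ at $z$. By \cite[Proposition 5.4.5]{KS}, near $z$ the complex $\mathcal S$ is the pull-back of $\mathcal S_{|T}$ along the levels of $H$. In particular the microsupport of $\mathcal S_{|T}$ is $T^*T$, and the solution sheaf $H^0(\mathcal S)$ is locally constant on $Z^*$.

The disc $T$ is non-characteristic. By the Cauchy--Kovalevskaya--Kashiwara theorem \cite[\S11.3]{KS}, $\mathcal S_{|T}$ is the solution complex of the induced coherent $\mathcal D_T$-module $\mathcal M_T$. Hence $\ch(\mathcal M_T)=T^*T$, and the stalk $\mathcal M_{T,z}$ is not a torsion module. It is finitely generated over the Ore domain $\mathcal D_{T,z}$, so it has a non-zero map to $\mathcal D_{T,z}$, and therefore one to $\mathcal O_{T,z}$. Thus $H^0(\mathcal S)_z\ne0$.

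Since $Z^*$ is simply connected, we obtain a non-zero germ of holomorphic function $\varphi$ along $Z^*$ with $(\xi+f)\varphi=0$. Write $\varphi=H^i\psi$, with $\psi$ not identically zero on $Z^*$. As $\xi(H)=0$, we have $(\xi+f)\psi=0$. The restriction of $\psi$ to $Z^*$ extends to $Z$ by normality. This contradicts (\ref{E:inj}) with $I=(H)$, and completes the proof. \qed

\end{document}
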